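\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title[Three-Dimensional Hypersonic Similarity]{Hypersonic Similarity and Mach Number Independence for Three-Dimensional Steady Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypersonic similarity, equivalence principle, Mach number independence, full Euler equations, strong shock, optimal convergence rate.}
\subjclass[2020]{35L67, 35Q31, 35B25; 76K05, 76L05}

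\begin{abstract}
We justify the hypersonic similarity law of Tsien and Hayes for the three-dimensional steady full Euler equations, for every $\gamma>1$ and with no symmetry or smallness of the scaled body. The body is a sharp-edged wing, a ducted body, or a pointed body with a conical nose. On every length on which the limiting piston problem has a smooth solution behind a single shock, the steady flow exists and differs from that solution by $O(\tau^2)$, where $\tau$ is the slenderness. The rate is optimal, and it is uniform as the similarity parameter $\tau M_\infty$ tends to infinity. We also prove Oswatitsch's Mach number independence principle, with the optimal rate $M_\infty^{-2}$. The main obstacle is that Majda's uniform stability condition fails at infinite Mach number. We obtain energy estimates that are uniform up to this limit by factorizing the shock condition for the material derivative of the pressure into three dissipative first-order conditions.
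\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Theorems}

This paper studies the hypersonic similarity for three-dimensional steady Euler flows past bodies without symmetry. Three asymptotic principles are basic to the classical theory of inviscid flow at large Mach number $M_\infty$; see \cite{HP}. By the similarity law of Tsien \cite{Tsien} and Hayes \cite{Hayes} (see also \cite{VD}), the scaled flow past a body of slenderness $\tau\ll1$ depends only on $a_\infty=\tau M_\infty$, and its cross-sections evolve like an unsteady plane flow driven by a piston. By the strip theory, the flow past a thin wing splits into one-dimensional piston flows, one for each spanwise position. By the principle of Oswatitsch \cite{Osw}, the flow past a fixed body becomes independent of $M_\infty$ as $M_\infty\to\infty$. Chen, Kuang, Xiang, and Zhang \cite{CKXZ2} found the optimal rate in the first law for plane potential flow past a straight wedge, with large data and $\gamma$ near $1$. Here we prove all three principles for the full Euler equations in three dimensions, for flows with one attached shock of arbitrary strength.

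A steady flow of a polytropic gas with $\gamma>1$ satisfies
\begin{equation*}
\operatorname{div}(\bar\rho\bar{\mathbf u})=0,\qquad
\operatorname{div}(\bar\rho\bar{\mathbf u}\otimes\bar{\mathbf u})+\nabla\bar p=0,\qquad
\operatorname{div}\Big(\bar{\mathbf u}\big(\tfrac12\bar\rho|\bar{\mathbf u}|^2+\tfrac{\gamma}{\gamma-1}\bar p\big)\Big)=0 .
\end{equation*}
The incoming flow is uniform, with density $\rho_\infty$, velocity $u_\infty\mathbf e_1$, and Mach number $M_\infty\le\infty$. We scale
\begin{equation}\label{scal}
(\bar x,\bar y,\bar z)=\big(x,\tau y,\tfrac{\tau}{\omega}z\big),\quad
\bar{\mathbf u}=u_\infty(\mathbf e_1+\tau v),\quad
\bar p=\rho_\infty u_\infty^2\tau^2p,\quad \bar\rho=\rho_\infty\rho,
\end{equation}
where $\omega=1$ for a slender body and $\omega=\tau$ for a thin wing. Set
\[
k=\frac1{a_\infty}=\frac{1}{\tau M_\infty},\qquad \bmu=(\tau,k),\qquad
\nabla_\tau=(\tau\partial_x,\partial_y,\omega\partial_z),\qquad D=\partial_x+v\cdot\nabla_\tau .
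\]
With $S=\ln(p/\rho^\gamma)$ and $c^2=\gamma p/\rho$, a smooth flow $U=(p,v,S)$ solves
\begin{equation}\label{euler}
Dp+\rho c^2\,\nabla_\tau\cdot v=0,\qquad \rho Dv+\nabla_\tau p=0,\qquad DS=0 .
\end{equation}
The incoming state becomes $(\rho,v,p)=(1,0,k^2/\gamma)$. These formulas make sense for all real $\tau$ and $k$, and $k=0$ corresponds to $M_\infty=\infty$.

We describe the body by coordinates $(t,n,\theta)$, with $0\le t\le T$ and $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$, in which the wall is $\{n=0\}$ and the gas lies in $\{n>0\}$. All given functions are smooth. A smooth function is \emph{flat} if it vanishes to infinite order at $t=0$. There are three types of bodies:
\begin{itemize}
\item[(W)] \emph{Wings}, possibly swept and tapered, periodic in the span: $\omega=\tau$ and $(x,y,z)=(x_0(\theta)+h(\theta)t,\ f(t,\theta)+n,\ \theta)$ with $h>0$.
\item[(B)] \emph{Ducted bodies} with a sharp lip: $\omega=1$, $x=t$, and $(y,z)=(R(t,\theta)+n)(\cos\theta,\sin\theta)$ with $R>0$.
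\item[(C)] \emph{Pointed bodies}: as in (B), except that $R/t$ is smooth and positive and $R/t-b$ is flat for a constant $b>0$.
\end{itemize}

The attached shock is $\{\zeta=0\}$, where $\zeta=t\varphi(t,\theta)-n$. On it, define
\[
\nu=\frac{\nabla_\tau\zeta}{|\nabla_\tau\zeta|},\qquad j=\frac{\partial_x\zeta}{|\nabla_\tau\zeta|},\qquad
w=\frac{2}{\gamma+1}\Big(j-\frac{k^2}{j}\Big).
\]
The entropy condition is $j>|k|$. The Rankine--Hugoniot conditions and the slip condition are
\begin{align}
&v=-w\nu,\qquad p=\frac{k^2}{\gamma}+jw,\qquad \rho=\frac{j}{j-w} &&\text{on }\{\zeta=0\},\label{RH}\\
&Dn=0&&\text{on }\{n=0\}.\label{slip}
\end{align}
We fix the shock layer by writing $n=(1-s)t\varphi$, and regard $Z=(U,\varphi)$ as a function on $Q_T=[0,T]\times[0,1]\times\mathbb T$. Thus $s=0$ is the shock and $s=1$ is the wall.

\begin{definition}\label{def}
A state $Z\in C^\infty(Q_T)$ is \emph{admissible} if it satisfies \eqref{RH}--\eqref{slip} and
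\begin{equation}\label{ineq}
p>0,\qquad\varphi>0,\qquad j>|k|,\qquad Dt>c\,|\nabla_\tau t| .
\end{equation}
It is a \emph{regular flow} if it also solves \eqref{euler} and behaves as follows at $t=0$. In cases (W) and (B), $U$ is a smooth function of $(t,n,\theta)$ up to the edge. In case (C), $Z$ differs by a flat function from the circular conical flow of Lemma \ref{cone}.
\end{definition}

The last inequality in \eqref{ineq} says that the flow is supersonic across the sections $t=\mathrm{const}$. It holds automatically when $\tau=0$.

Let $v_\perp=v_2$ in case (W) and $v_\perp=(v_2,v_3)$ otherwise. When $\tau=0$, the other components of $v$ vanish and \eqref{euler} becomes
\begin{equation}\label{piston}
\partial_x\rho+\operatorname{div}(\rho v_\perp)=0,\qquad
\rho(\partial_x+v_\perp\cdot\nabla)v_\perp+\nabla p=0,\qquad (\partial_x+v_\perp\cdot\nabla)S=0 .
\end{equation}
This is the unsteady Euler system with time $x$. It is posed in the $(y,z)$-plane for bodies, and on the $y$-line for each $z$ for wings. The wall acts as a piston, so we call \eqref{euler}--\eqref{slip} with $\tau=0$ the \emph{piston problem}. The axial velocity is $u_\infty(1+\tau^2u)$, where $u=v_1/\tau$. For $\tau=0$, we define $u=-\frac12|v_\perp|^2-\frac{c^2-k^2}{\gamma-1}$ in accordance with the Bernoulli law. Finally, write $A=(p,\rho,u,v_\perp,\varphi)$.

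We now state the results.

\begin{theorem}[Main Theorem]\label{thm1}
Let $\gamma>1$, let the body be of type {\rm(W)}, {\rm(B)}, or {\rm(C)}, and let $I\subset[0,\infty)$ be a compact interval. Assume that the piston problem has a regular flow on $Q_T$ for every $k\in I$. Then there is $\tau_*>0$ such that problem \eqref{euler}--\eqref{slip} has a regular flow on $Q_T$ for all $0<\tau\le\tau_*$ and $k\in I$, and
\begin{equation}\label{rate}
\|A^{(\tau,k)}-A^{(0,k)}\|_{C^m(Q_T)}\le C_m\tau^2\qquad\text{for every }m,
\end{equation}
with $C_m$ independent of $(\tau,k)$. Moreover:
\begin{enumerate}
\item[(i)] $A^{(\tau,k)}$ has an asymptotic expansion in powers of $\tau^2$ to every order, uniformly in $k\in I$. If $0\in I$, then $\|A^{(\tau,k)}-A^{(0,0)}\|_{C^m(Q_T)}\le C_m(\tau^2+k^2)$.
\item[(ii)] The assumption holds for all small $T$ if $f_t(0,\cdot)>0$ in case {\rm(W)}, if $R_t(0,\cdot)>0$ in case {\rm(B)}, and always in case {\rm(C)}.
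\item[(iii)] The rate in \eqref{rate} is optimal for every body of type {\rm(B)} and every wing with $x_0=0$, $h=1$, and $f(0,\cdot)=0$.
\end{enumerate}
\end{theorem}

For bodies this is Hayes's equivalence principle, and for wings it is the strip theory. In particular, the piston problem gives the surface pressure coefficient $2\tau^2(p-k^2/\gamma)$ up to $O(\tau^4)$. The two shocks are $O(\tau^2)$ apart, so the error in $(p,\rho,u,v_\perp)$ is also $O(\tau^2)$ in $L^1$ on each section, in the coordinates $(n,\theta)$.

For a body of finite thickness, we take $\tau=1$, so that $k=1/M_\infty$.

\begin{theorem}\label{thm2}
Let $\tau=1$, and let the body be of type {\rm(W)} or {\rm(B)}. Assume that there is a regular flow $Z^\infty$ on $Q_T$ for $M_\infty=\infty$. Then there is a regular flow $Z^{M_\infty}$ on $Q_T$ for all large $M_\infty$, and
\[
\|Z^{M_\infty}-Z^\infty\|_{C^m(Q_T)}\le C_mM_\infty^{-2}\qquad\text{for every }m .
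\]
This rate is optimal for every such body. The assumption holds for small $T$ whenever \eqref{RH}--\eqref{ineq} with $k=0$ have a solution along the edge that is smooth in $\theta$.
\end{theorem}

Both theorems follow from the next one, which includes $\tau=0$ and $k=0$.

\begin{theorem}\label{thm3}
Let $\bmu_0=(\tau_0,k_0)\in\mathbb R^2$, with $\tau_0=0$ in case {\rm(C)}.
\begin{enumerate}
\item[(i)] Every regular flow on $Q_T$ with parameter $\bmu_0$ belongs to a family of regular flows on $Q_T$, defined for $\bmu$ near $\bmu_0$ and $C^\infty$ in $(t,s,\theta,\bmu)$.
\item[(ii)] Two regular flows with the same $\bmu$ and the same $\varphi(0,\cdot)$ coincide.
\item[(iii)] A regular flow with parameter $\bmu_0$ exists for small $T$ in case {\rm(C)}. It also exists in cases {\rm(W)} and {\rm(B)} whenever \eqref{RH}--\eqref{ineq} have a solution along the edge that is smooth in $\theta$.
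\end{enumerate}
\end{theorem}

No smallness is imposed on the limiting flow or on $T$. For example, the hypothesis of Theorem \ref{thm1} holds for any given $T$, with $I=[0,k_*]$ and $k_*$ small, if the wall follows a particle path that leaves the shock of a planar or cylindrical blast wave \cite{Sedov}. In the planar case, the energy and the starting time may be arbitrary positive smooth periodic functions of $z$. The theorems do have two limits. They do not extend past the formation of a second singularity, so they do not contain the two-dimensional $BV$ results. Also, a pointed nose must agree with a circular cone to infinite order at its tip.

The main difficulty lies at $k=0$. Majda's theory of shock fronts \cite{Majda1,Majda2} requires uniform stability, which for a polytropic gas reads $\gamma M^2(\rho-1)<1$. Here $M$ is the normal Mach number behind the shock, and $\rho$ is the density ratio. By Lemma \ref{alg} below, the left side equals $1$ when $k=0$. Thus the theory degenerates exactly in the hypersonic limit. The degeneracy occurs at glancing frequencies, unlike that of the weakly stable shocks in \cite{Coulombel}. Acoustic waves then see a Neumann-type condition, and the resulting loss of trace regularity is passed on to the vorticity and entropy, which feed back into the acoustic equation.

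Our strategy is to estimate the material derivative $P$ of the pressure perturbation. In the wave equation for $P$, this feedback costs one derivative less. On the shock, $P$ satisfies a third-order condition, which we show to be a product of three dissipative first-order conditions with distinct coefficients. An elliptic problem on each section then recovers the pressure from $P$. The resulting estimates are uniform in $\bmu$ and in the distance to the edge, and a Nash--Moser iteration completes the proof.

We mention the closest earlier work. For plane flows, the similarity law was proved for potential flow with large data in \cite{KXZ1,CKXZ2}, for potential flow past Lipschitz wedges in \cite{KXZ2}, and for the full Euler equations with small $BV$ data in \cite{CKXZ1}. Kang, Long, and Yuan \cite{KLY} treated wedges and axisymmetric cones for Radon measure solutions, in which the shock layer is concentrated on the wall. We know of no earlier proof of any of the three principles for three-dimensional flows without symmetry.

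At a fixed finite Mach number, S.~Chen constructed local solutions for three-dimensional wings \cite{Chen92} and, in potential flow, for pointed bodies \cite{Chen01}; see also Li \cite{Li} for the linear stability of oblique shocks. The combination of an expansion at the edge with weighted estimates comes from these works. The reduction of the shock conditions to a condition on the pressure is classical, and underlies Blokhin's energy method \cite{BT}. Energy methods for products of dissipative boundary operators are known from absorbing boundary conditions \cite{HJ}. We also use Alinhac's good unknown \cite{Alinhac} and an iteration in the style of \cite{SR}.

The paper is arranged as follows. In \S2, we analyze the shock relations and construct approximate solutions at $t=0$. In \S3, we prove the uniform linear estimates. Theorem \ref{thm3} is proved in \S4, and Theorems \ref{thm1}--\ref{thm2} in \S5. The appendix treats conical flows.

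\section{Shock Relations and Approximate Solutions at the Edge}

\subsection{Shock relations}
On the shock, let $q=j-w=D\zeta/|\nabla_\tau\zeta|$, $M=q/c$, and $\varepsilon=k^2/j^2\in[0,1)$. Primes on $w$ and $p$ denote derivatives in $j$.

\begin{lemma}\label{alg}
The state \eqref{RH} satisfies
\begin{equation}\label{ids}
w'=\frac{2(1+\varepsilon)}{\gamma+1},\quad p'=\frac{4j}{\gamma+1},\quad c^2-q^2=\frac{\gamma+1}{2}qw,\quad
M^2=\frac{\gamma-1+2\varepsilon}{2\gamma-(\gamma-1)\varepsilon}.
\end{equation}
The numbers $\kappa_0=1/M$ and $\kappa_{1,2}=M\pm\sqrt{M^2-\varepsilon}$ are real and smooth in $\varepsilon$, and $\kappa_0>\kappa_1>\kappa_2\ge0$. Moreover, $\kappa_2=0$ only if $k=0$.
\end{lemma}

\begin{proof}
The identities follow from \eqref{RH} and $c^2=\gamma pq/j$. They give $0<M<1$ and
\[
M^2-\varepsilon=\frac{(\gamma-1)(1-\varepsilon)^2}{2\gamma-(\gamma-1)\varepsilon}>0,\qquad
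\kappa_0^2-2M\kappa_0+\varepsilon=\frac{2(1-\varepsilon)^2}{\gamma-1+2\varepsilon}>0 .
\]
Since $\kappa_{1,2}$ are the roots of $\kappa^2-2M\kappa+\varepsilon$ and $\kappa_0>M$, the lemma follows.
\end{proof}

Let $\zeta$ vary by $|\nabla_\tau\zeta|\,g$. Since $\partial_x-j\nu\cdot\nabla_\tau=D-q\nu\cdot\nabla_\tau$ on the shock, we have, up to terms without derivatives of $g$,
\begin{equation}\label{linRH}
\delta j=(D-q\nu\cdot\nabla_\tau)g,\qquad \delta p=p'\delta j,\qquad
\delta v=-w'\delta j\,\nu-w\big(\nabla_\tau g-\nu(\nu\cdot\nabla_\tau g)\big).
\end{equation}

\subsection{Approximate solutions}
Let $\cE(Z)$ be $t$ times the left side of \eqref{euler}, written in the variables $(t,s,\theta)$. Let $G_0(Z)$ be the difference between $U|_{s=0}$ and the state \eqref{RH}, and let $G_1(Z)=Dn|_{s=1}$. Our problem is
\[
\mathcal G(Z):=(\cE,G_0,G_1)(Z)=0 .
\]

\begin{lemma}\label{edge}
In cases {\rm(W)} and {\rm(B)}, suppose that a smooth function $\varphi_0(\theta)$ gives a solution of \eqref{RH}--\eqref{ineq} along the edge for $\bmu=\bmu_0$. Then, for $\bmu$ near $\bmu_0$, problem \eqref{euler}--\eqref{slip} has a unique formal power series solution in $(t,n)$ with $\varphi(0,\cdot)$ near $\varphi_0$. Its coefficients are smooth in $(\theta,\bmu)$.
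\end{lemma}

\begin{proof} We divide the proof into two steps.

\smallskip
1. Freeze the coefficients at a point of the edge, and put $\ba=\nabla_\tau t/Dt$ and $\bb=\nabla_\tau n/Dt$, so that $c|\ba|<1$. After division by $Dt$, the operators $D$ and $\nabla_\tau$ act on functions of $(t,n)$ as $\partial_t$ and $\ba\partial_t+\bb\partial_n$. Applying them to $\varphi_0t-n$, we obtain
\begin{equation}\label{b}
\varphi_0=Lq,\qquad \bb=L(q\ba-\nu)\qquad\text{for some }L>0 .
\end{equation}
Let $(\pi,\xi,\eta)=(\delta p,\delta v,\delta S)$ be a homogeneous polynomial of degree $i\ge0$ in $(t,n)$, and let $g=g_0t^{i+1}$. Suppose that they solve the frozen linearized problem. We claim that they vanish.

Write $\ba=a_\nu\nu+\ba^\top$ with $\ba^\top\perp\nu$. By \eqref{linRH} and \eqref{b}, up to a common positive factor,
\[
\pi=p'(1-qa_\nu)g_t,\qquad \bb\cdot\xi=L\big(w'(1-qa_\nu)^2-qw|\ba^\top|^2\big)g_t\qquad\text{on }n=\varphi_0t .
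\]
Both coefficients of $g_t$ are positive. Indeed, $q|a_\nu|<1$, $w'\ge\frac2{\gamma+1}$, and
\[
(1-qa_\nu)^2\ge(c^2-q^2)(c^{-2}-a_\nu^2)>\tfrac{\gamma+1}2qw|\ba^\top|^2 .
\]
Put $a_0=c^{-2}-|\ba|^2>0$ and $\varpi=\rho\,\bb\cdot\xi$. The interior equations give
\[
a_0\pi_t-(\ba\cdot\bb)\pi_n+\varpi_n=0,\qquad \varpi_t+(\ba\cdot\bb)\pi_t+|\bb|^2\pi_n=0 .
\]
The characteristic speeds $\lambda_-<0<\lambda_+$ are the roots of $a_0\lambda^2+2(\ba\cdot\bb)\lambda-|\bb|^2$. At $\lambda=\varphi_0$, this polynomial equals $L^2(M^2-1)<0$, so $\varphi_0<\lambda_+$. With $r=((\ba\cdot\bb)^2+a_0|\bb|^2)^{1/2}$, the Riemann invariants are
\[
\pi\pm\varpi/r=\alpha_\pm(t-n/\lambda_\pm)^i .
\]
The wall condition $\varpi=0$ gives $\alpha_+=\alpha_-$, so $|\pi+\varpi/r|\le|\pi-\varpi/r|$ on the shock. But there $\varpi$ is a positive multiple of $\pi$. Hence $\pi=\varpi=0$ on the shock, and $\alpha_\pm=g_0=0$. Then $\xi$ and $\eta$ are independent of $t$ and vanish on the shock. This proves the claim.

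\smallskip
2. At order zero, \eqref{RH}--\eqref{slip} reduce to a scalar equation for $\varphi(0,\theta)$. By the claim with $i=0$, the implicit function theorem applies to it. At order $i\ge1$, the unknowns are the $5(i+1)$ coefficients of the part of $U$ of degree $i$, and the coefficient of $t^i$ in $\varphi$. They satisfy $5i$ interior equations, five shock conditions, and one wall condition. All $\theta$-derivatives in these equations fall on terms already determined. This square linear system is injective by the claim, hence uniquely solvable.
\end{proof}

\begin{lemma}\label{cone}
For every $b>0$ and $k_0\in\mathbb R$, the piston problem with $R=bt$ has a unique axisymmetric admissible solution depending only on $r/x$, where $r=|(y,z)|$. It extends to a locally unique family of such solutions of \eqref{euler}--\eqref{slip}, smooth in $\bmu$ near $(0,k_0)$.
\end{lemma}

The proof is given in the appendix. By Borel's lemma in cases (W) and (B), and by Lemma \ref{cone} in case (C), we obtain functions $Z^{\rm e}(\bmu)\in C^\infty(Q_T)$, smooth in $\bmu$, such that $\mathcal G(Z^{\rm e}(\bmu))$ is defined near $t=0$ and is flat. A solution of $\mathcal G(Z)=0$ satisfying \eqref{ineq} is a regular flow with these edge values if and only if $Z-Z^{\rm e}$ is flat.

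To enforce the boundary conditions, define
\begin{equation}\label{Pi}
\Pi(U,\varphi)=\big(U-(1-s)G_0-sG_1\iota,\ \varphi\big),\qquad
\iota=\Big(0,\frac{\nabla_\tau n}{|\nabla_\tau n|^2}\Big|_{n=0},0\Big).
\end{equation}
Then $G_0(\Pi Z)=0$ and $G_1(\Pi Z)=0$. Also, $\Pi'(Z)$ fixes every variation that satisfies the linearized boundary conditions.

\section{Uniform Estimates for the Linearized Problem}

\subsection{The linearized problem}
Let $\sigma=\ln t$ and $\nabla=(\partial_\sigma,\partial_s,\partial_\theta)$. Let $H^m_\lambda$ be the space with norm $\sum_{|\alpha|\le m}\|t^{-\lambda}\nabla^\alpha u\|_{L^2(d\sigma\,ds\,d\theta)}$. Functions of $(t,\theta)$ are extended independently of $s$. A function is flat if and only if it lies in every $H^m_\lambda$.

For an admissible state $Z$, which need not solve \eqref{euler}, let $B_m=1+\max_{|\alpha|\le m}\sup|\nabla^\alpha Z|$. For a variation $(\delta U,\psi)$ of $(U,\varphi)$, introduce the good unknown
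\[
V=(\pi,\xi,\eta)=\delta U+(1-s)\frac\psi\varphi\,\partial_sU ,
\]
which is the variation of $U$ at fixed $(t,n,\theta)$. If $\mathcal L$ is $t$ times the linearization of \eqref{euler} in those variables, then
\begin{equation}\label{good}
\cE'(Z)(\delta U,\psi)=\mathcal LV-(1-s)\frac\psi\varphi\,\partial_s\cE(Z).
\end{equation}

\begin{proposition}\label{lin}
There is an integer $d$ with the following property. Consider a family of admissible states for which $\bmu$, $T$, and $B_d$ are bounded and \eqref{ineq} holds uniformly. Then, for flat $F$ and $H=(H_0,H_1)$, the problem
\begin{equation}\label{linprob}
\mathcal LV=F,\qquad G_i'(Z)(\delta U,\psi)=H_i\quad(i=0,1)
\end{equation}
has a unique flat solution. There is an increasing sequence $\lambda_m$ such that, for $\lambda\ge\lambda_m$,
\begin{equation}\label{tame}
\|(\delta U,\psi)\|_{H^m_\lambda}\le C_{m,\lambda}\big(\|(F,H)\|_{H^{m+d}_\lambda}+B_{m+d}\|(F,H)\|_{H^d_\lambda}\big).
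\end{equation}
The constants $\lambda_m$ and $C_{m,\lambda}$ are uniform over the family.
\end{proposition}

Subtracting $(1-s)H_0+sH_1\iota$ from $\delta U$, we may assume that $H=0$. Until the last step of the proof, we also assume that $k\ne0$ and $\omega\neq0$, but no constant will depend on this.

\subsection{Vector fields and norms}
Let $e=\vartheta\partial_\theta$, where $\vartheta=\tau t$, $t$, and $1$ in cases (W), (B), and (C), respectively. Set $\fd=(\partial_\sigma,\partial_s,e)$ and $\fd'=(\partial_\sigma,e)$. The only possibly nonzero commutator among the fields $\fd$ and $\partial_\theta$ is $[\partial_\sigma,e]\in\{0,e\}$.

A \emph{coefficient} is a smooth function of $(\bmu,t,s,\theta)$ and of a fixed finite number of $\nabla$-derivatives of $Z$. We write $O_l(u_1,u_2,\dots)$ for a linear combination, with such coefficients, of the derivatives $\fd^\beta u_i$ with $|\beta|\le l$. Define
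\[
X=(X_1,X_2,X_3)=t\nabla_\tau,\qquad \cD=tD,\qquad X_0=\cD/c,\qquad \Box=X_0^2-\sum_{i=1}^3X_i^2 .
\]
At fixed $(t,n,\theta)$-coordinates, we have $t\partial_n=-\varphi^{-1}\partial_s$, while $t\partial_t-\partial_\sigma$ and $\vartheta\partial_\theta-e$ are coefficients times $\partial_s$. It follows from (W), (B), and (C) that $X_0,\dots,X_3$ are combinations of $\fd$, and conversely. By \eqref{ineq}, $X_0\sigma-|X\sigma|$ has a positive lower bound.

Extend $\nu$ and $M$ to $Q_T$ by $\nu=Xs/|Xs|$ and $M=X_0s/|Xs|$. Then $0<M<1$ on the shock and $M=0$ on the wall. Fix a small $s_0>0$ such that $|M|$ stays uniformly below $1$ within distance $3s_0$ of both boundaries. Let $0\le\chi(s)\le1$ equal $1$ for $s\le2s_0$ and $0$ for $s\ge3s_0$. Set
\begin{gather*}
X_\nu=\nu\cdot X,\qquad X^\top=X-\nu X_\nu,\qquad \Delta_\top=\sum_i(X_i^\top)^2,\\
N=X_\nu-MX_0,\qquad Y=X_0-\chi MX_\nu .
\end{gather*}
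The field $Y$ is timelike for $\Box$ and tangent to both boundaries. For $s\le2s_0$, the fields $(N,Y,e)$ span $\fd$, the fields $(Y,e)$ span $\fd'$, and
\begin{gather}
X_0=\frac{Y+MN}{1-M^2},\qquad \Box u=\frac{Y^2u-N^2u}{1-M^2}-\Delta_\top u+O_1(u),\label{box}\\
\Delta_\top u=a\,e^2u+O_1(Yu,u),\label{lap}
\end{gather}
where the coefficient $a$ has a positive lower bound.

A product of at most $m+l$ fields taken from $\fd$ and $\partial_\theta$, at most $m$ of which are $\partial_\theta$, is said to be of \emph{class} $(m,l)$. Let $\|u\|_{m,l}$ be the sum of the $H^0_\lambda$-norms of all derivatives of $u$ in this class. Let $|u|_{m,l}$ be the same sum of weighted $L^2$-norms on the shock, normal derivatives included. For flat $u$ and $\lambda\ge1$, integration by parts in $\sigma$ and $s$ gives
\begin{equation}\label{poin}
\lambda\|u\|_{m,l-1}+\lambda^{1/2}|u|_{m,l-1}\le C\|u\|_{m,l},\qquad \lambda|u|_{m,l-1}\le C|u|_{m,l}.
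\end{equation}

In the rest of this section, $A_1\lesssim A_2$ means
\[
A_1\le CA_2+C(\lambda)B_{m+d}\,\mathcal N_0 .
\]
Here $C$ is independent of $\lambda$, $\mathcal N_0$ is the sum of the norms involved with $m$ replaced by $0$, and the last term is absent when $m=0$. For a coefficient $a$ and $\Gamma$ of class $(m,l)$ with $l\le4$, we have
\begin{equation}\label{comm}
\|[\Gamma,a]u\|_{0,0}\lesssim\|u\|_{m,l-1},
\end{equation}
and likewise on the shock. Indeed, terms with at most $l+1$ derivatives on $a$ are bounded directly. For the others, interpolate $a$ between $C^{l+1}$ and $C^{m+l}$, interpolate $u$ between $H^{m-1}_\lambda$ and $H^0_\lambda$, and use Young's inequality. By \eqref{poin}, terms of lower order can be absorbed for large $\lambda$, and we do so without further comment.

\begin{lemma}\label{wave}
Let $\kappa\ge0$ be a coefficient, and let $l\in\{0,2\}$. If $u$ and $g$ are flat functions on $Q_T$ with $(N-\kappa Y)u=g$ on the shock and $Nu=g$ on the wall, then, for large $\lambda$,
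\[
\lambda\|u\|_{m,l+1}\lesssim\|\Box u\|_{m,l}+\|g\|_{m,l+1}.
\]
\end{lemma}

\begin{proof} We divide the proof into two steps.

\smallskip
1. Let $m=l=0$. The vector field
\[
J=(Yu)\big((X_0u)X_0-Xu\cdot X\big)-\tfrac12\big((X_0u)^2-|Xu|^2\big)Y
\]
satisfies $\operatorname{div}J=Yu\,\Box u+O(|\fd u|^2)$. Since $Y$ and $d\sigma$ are timelike, $J\sigma\ge C^{-1}|\fd u|^2$. On both boundaries, $Js=-|Xs|\,Yu\,Nu$. Integrate $\operatorname{div}(t^{-2\lambda}J)$ over $Q_T$. The shock contributes the term $|Xs|\kappa(Yu)^2\ge0$ on the same side as the energy.

The remaining boundary terms have the form $\int G\,\Gamma u$, with $\Gamma\in\{\partial_\sigma,e\}$ and $G=t^{-2\lambda}O_0(g)$. After cutting $G$ off near the opposite boundary, such a term equals
\[
\pm\int_{Q_T}\partial_s(G\,\Gamma u)=\pm\int_{Q_T}(\partial_sG\,\Gamma u-\Gamma G\,\partial_su)\pm\int_{t=T}G\,\partial_su ,
\]
where the last integral occurs only for $\Gamma=\partial_\sigma$. The volume integral is at most $C\|g\|_{0,1}\|u\|_{0,1}$. The last integral is at most a small multiple of the energy on $t=T$ plus $C\int_{t=T}t^{-2\lambda}g^2\le C\lambda^{-1}\|g\|_{0,1}^2$. Hence
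\[
\lambda\|u\|_{0,1}^2\le C\big(\|\Box u\|_{0,0}+\|g\|_{0,1}+\|u\|_{0,1}\big)\|u\|_{0,1}+C\lambda^{-1}\|g\|_{0,1}^2,
\]
which gives the estimate.

\smallskip
2. Apply Step 1 to $\Gamma u$, where $\Gamma$ is of class $(m,l)$ with $\partial_s$ replaced by $s(1-s)\partial_s$. These fields are tangent to both boundaries. By \eqref{comm}, the commutators in the equation and in the boundary conditions contribute $\lesssim\|u\|_{m,l+1}$. This controls all the required derivatives away from the boundaries, and those with at most one $\partial_s$ near them. Near the boundaries, the coefficient $|Xs|^2(M^2-1)$ of $\partial_s^2$ in $\Box$ is bounded away from zero, so $\partial_s^2u=O_0(\Box u)+O_1(\fd'u,u)$. Induction on the number of $\partial_s$, together with $\lambda\|\Box u\|_{m,l-1}\le C\|\Box u\|_{m,l}$, completes the proof.
\end{proof}

\subsection{The equations for the pressure}
With $H=0$, problem \eqref{linprob} reads
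\begin{equation}\label{sys}
\frac{\cD\pi}{\rho c^2}+X\cdot\xi=O_0(V,F),\qquad \rho\cD\xi+X\pi=O_0(V,F),\qquad \cD\eta=O_0(V,F),
\end{equation}
with $\nu\cdot\xi=0$ on the wall. On the shock, put $\hat\psi=\psi/|\nabla_\tau\zeta|$. Then \eqref{linRH} gives
\begin{equation}\label{bc}
\pi=cp'Y\hat\psi+O_0(\psi),\qquad \xi=-cw'(Y\hat\psi)\nu-wX^\top\hat\psi+O_0(\psi),\qquad \eta=O_1(\psi).
\end{equation}
Extend the $\kappa_i$ independently of $s$, and set
\[
P=\cD\pi,\qquad \cB=N^2-2MYN+\varepsilon Y^2 .
\]
Up to first-order terms, $\cB=(N-\kappa_1Y)(N-\kappa_2Y)$ on the shock.

\begin{lemma}\label{press}
In $Q_T$,
\begin{equation}\label{int}
\cD V=O_1(\pi)+O_0(V,F),\qquad \Box\pi=O_1(V,F),\qquad \Box P=O_2(\pi,F)+O_1(V).
\end{equation}
On the wall,
\begin{equation}\label{wall}
N\pi=O_0(V,F),\qquad NP=O_1(\pi,F)+O_0(V).
\end{equation}
On the shock,
\begin{align}
(\fd')^2\psi&=O_1(\pi,\psi)+O_0(F),\label{front}\\
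\cB\pi&=O_1(\pi,\psi,F),\label{B}\\
(N-\kappa_0Y)(N-\kappa_1Y)(N-\kappa_2Y)P&=O_3(\pi,F)+O_1(\psi).\label{BP}
\end{align}
\end{lemma}

\begin{proof} We divide the proof into three steps.

\smallskip
1. The first two formulas of \eqref{int} follow from \eqref{sys}. The first one implies $\cD O_l(V)=O_{l+1}(\pi)+O_l(V,F)$. Applying $\cD$ to the second then gives the third. On the wall, $\cD$ is tangential and $\nu\cdot\xi=0$. Hence the normal component of the second equation in \eqref{sys} gives the first formula of \eqref{wall}, and applying $\cD$ gives the other.

\smallskip
2. On the shock, $\rho q=j$ and $\cD=qX_\nu+cY$. Multiply the first equation of \eqref{sys} by $j$ and subtract the normal component of the second. The term $\nu\cdot X_\nu\xi$ cancels, and we obtain
\[
N\pi=jX^\top\cdot\xi-\rho c\,\nu\cdot Y\xi+O_0(V,F).
\]
Insert \eqref{bc} and use $\nu\cdot X^\top=0$ to find
\begin{equation}\label{Npi}
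N\pi=\rho c^2w'\,Y^2\hat\psi-jw\,\Delta_\top\hat\psi+O_1(\psi)+O_0(F).
\end{equation}
By \eqref{bc}, $\fd'Y\hat\psi=O_1(\pi,\psi)$. Then \eqref{Npi} and \eqref{lap} determine $e^2\hat\psi$, which proves \eqref{front}.

Since $\cD$ is transversal to the shock, \eqref{int} gives
\begin{equation}\label{ds}
\partial_sV=O_1(\pi)+O_0(\fd'V,V,F)\qquad\text{near }s=0 .
\end{equation}
By \eqref{bc}, \eqref{front}, \eqref{ds}, and induction, for $l\ge1$,
\begin{equation}\label{rule}
O_l(V)+O_{l+1}(\psi)\ \text{ is of the form }\ O_l(\pi)+O_1(\psi)+O_{l-1}(F)\quad\text{on the shock.}
\end{equation}
Now apply $cY$ to \eqref{Npi} and use \eqref{bc}. Up to $O_1(\pi,\psi,F)$,
\[
cYN\pi=\frac{\rho c^2w'}{p'}Y^2\pi-\frac{jw}{p'}\Delta_\top\pi,\qquad
\Delta_\top\pi=\frac{Y^2\pi-N^2\pi}{1-M^2},
\]
where the second equality follows from \eqref{box}, \eqref{int}, and \eqref{rule}. By \eqref{ids},
\[
\frac{\rho c^2w'}{p'}=\frac{c^2}{2q}(1+\varepsilon),\qquad \frac{jw}{p'(1-M^2)}=\frac{c^2}{2q}.
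\]
Thus $2MYN\pi=N^2\pi+\varepsilon Y^2\pi+O_1(\pi,\psi,F)$, which is \eqref{B}.

\smallskip
3. By \eqref{box}, $P=c(1-M^2)^{-1}(Y+MN)\pi$ near the shock. Since $\kappa_0=1/M$, the left side of \eqref{BP} is a coefficient times $(M^2N^2-Y^2)\cB\pi$, plus $O_3(\pi)$. By \eqref{box} again, this is the sum of a tangential second-order operator applied to $\cB\pi$, a multiple of $\Box\cB\pi$, and $O_3(\pi)$. The first term is $O_3(\pi,\psi,F)$ by \eqref{B}. For the second, $\Box\cB\pi=\cB\Box\pi+O_3(\pi)=O_3(V,F)$. Now \eqref{rule} gives \eqref{BP}.
\end{proof}

\subsection{Proof of Proposition \ref{lin}}
For a flat solution, let
\[
\mathcal N=\|\pi\|_{m,4}+\|V\|_{m,3}+|\psi|_{m,4}+\|F\|_{m,4}.
\]
We divide the proof into six steps.

\smallskip
1. \emph{The front and the transported quantities.} Differentiate \eqref{bc} and \eqref{front} along the shock, and use \eqref{ds} inductively for the normal derivatives. With \eqref{poin}, this gives
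\[
|V|_{m,3}+|\psi|_{m,4}\lesssim|\pi|_{m,3}+|F|_{m,2}\lesssim\lambda^{-1/2}\mathcal N .
\]
Next, apply $\Gamma$ of class $(m,3)$ to the first equation of \eqref{int}, multiply by $t^{-2\lambda}\Gamma V$, and integrate. Since $\cD\sigma>0$ and $\cD$ is tangent to the wall, $\lambda\|V\|_{m,3}\lesssim\mathcal N+\lambda^{1/2}|V|_{m,3}$. Therefore,
\begin{equation}\label{e1}
\|V\|_{m,3}+|\psi|_{m,4}\lesssim\lambda^{-1/2}\mathcal N .
\end{equation}

\smallskip
2. \emph{The estimate of $P$.} Let $\chi_1(s)$ equal $1$ for $s\le s_0$ and $0$ for $s\ge2s_0$. By \eqref{int} and \eqref{wall}, Lemma \ref{wave} with $l=2$ gives $\lambda\|(1-\chi_1)P\|_{m,3}\lesssim\mathcal N$. Near the shock, define
\[
P_i=\prod_{i'\ne i}(N-\kappa_{i'}Y)(\chi_1P),\qquad i=0,1,2 .
\]
By \eqref{int} and \eqref{BP},
\[
\Box P_i=O_4(\pi,F)+O_3(V),\qquad (N-\kappa_iY)P_i=O_3(\pi,F)+O_1(\psi)\quad\text{on the shock.}
\]
As $\kappa_i\ge0$, Lemma \ref{wave} with $l=0$ gives $\lambda\|P_i\|_{m,1}\lesssim\mathcal N$. No positive lower bound on $\kappa_2$ is used here.

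The $\kappa_i$ are distinct, uniformly over the family. Hence $N^2$, $NY$, and $Y^2$ applied to $\chi_1P$ are combinations of the $P_i$, up to $O_1(\chi_1P)$. We thus control all third derivatives of $\chi_1P$ in $(N,Y,e)$ that contain $e$ at most once. By \eqref{box}--\eqref{lap}, the equation for $\chi_1P$ then gives $e^2N$ and $e^2Y$, and finally $e^3$. Here we use $\lambda\|\Box(\chi_1P)\|_{m,1}\lesssim\mathcal N$. Consequently,
\begin{equation}\label{e2}
\|P\|_{m,3}\lesssim\lambda^{-1}\mathcal N .
\end{equation}

\smallskip
3. \emph{Recovery of $\pi$.} For a field $W$, let $W^\flat=W-(W\sigma/\cD\sigma)\cD$, which is tangent to the sections $t=\mathrm{const}$. The operator $L=\sum_{i=1}^3(X_i^\flat)^2$ is uniformly elliptic in $(\partial_s,e)$. The field $X_\nu^\flat$ is uniformly transversal to both boundaries, because there
\[
X_\nu^\flat s=|Xs|\big(1-MX_\nu\sigma/X_0\sigma\big)\ge C^{-1}.
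\]
Modulo $\cD$, we have $N\equiv X_\nu^\flat$ and $Y\equiv-MX_\nu^\flat$ on the boundaries, so $\cB\equiv(1+2M^2+\varepsilon M^2)(X_\nu^\flat)^2$ on the shock. Lemma \ref{press} therefore gives
\[
L\pi=O_1(P,V,F),\qquad (X_\nu^\flat)^2\pi\big|_{s=0}=O_1(P,V,\psi,F),\qquad X_\nu^\flat\pi\big|_{s=1}=O_0(P,V,F).
\]
A power of a real transversal field satisfies the complementing condition. On each section, in the variables $(s,\theta/\vartheta)$, the estimate of Agmon, Douglis, and Nirenberg \cite{ADN} reads
\[
\|u\|_{H^4}\le C\big(\|Lu\|_{H^2}+\|(X_\nu^\flat)^2u\|_{H^{3/2}(s=0)}+\|X_\nu^\flat u\|_{H^{5/2}(s=1)}+\|u\|_{L^2}\big).
\]
The constant is independent of $\vartheta$, since the estimate is a sum of local ones on boxes of unit size. Apply it to $u=\partial_\theta^i\pi$ for $i\le m$, and integrate in $\sigma$. The remaining derivatives of class $(m,4)$ are obtained from $\partial_\sigma\pi=O_0(P,\partial_s\pi,e\pi)$ and from the equation for $L\pi$, solved for $\partial_s^2\pi$. We conclude that
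\begin{equation}\label{e3}
\|\pi\|_{m,4}\lesssim\|P\|_{m,3}+\|V\|_{m,3}+|\psi|_{m,4}+\|F\|_{m,4}.
\end{equation}

\smallskip
4. \emph{The a priori estimate.} By \eqref{e1}--\eqref{e3}, $\mathcal N\lesssim\lambda^{-1/2}\mathcal N+\|F\|_{m,4}$. For $\lambda\ge\lambda_m$, the first term is absorbed. The case $m=0$ then bounds $\mathcal N_0$ by $C\|F\|_{0,4}$. This proves \eqref{tame} and uniqueness.

\smallskip
5. \emph{Existence for $k\omega\ne0$ and $F$ vanishing near $t=0$.} We use two classical results, only qualitatively. A symmetric hyperbolic system with smooth coefficients in a half-space, with smooth data vanishing in the past, has a smooth solution vanishing in the past in each of the following cases:
\begin{enumerate}
\item[(a)] The boundary is characteristic of constant multiplicity, and the boundary condition is maximally dissipative \cite{Gues,Rauch}.
\item[(b)] The characteristic speeds have constant multiplicity and the boundary is noncharacteristic. The boundary condition involves the gradient of a scalar front and satisfies the uniform Lopatinski condition \cite{Majda1,Metivier}.
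\end{enumerate}
In (b), there must be one more boundary condition than incoming characteristics. The Lopatinski condition concerns the frozen principal problem at nonzero frequencies $(z,\beta)$ dual to $(\sigma,\theta)$, with $\operatorname{Re}z\ge0$. It requires that there be no nonzero solution $(V,\psi)$ with $V(0)$ in the stable subspace, extended continuously to $\operatorname{Re}z=0$.

System \eqref{sys} is symmetric hyperbolic. Its characteristic polynomial is a multiple of the symbol of $X_0^3\Box$, so its speeds have constant multiplicity. The wall satisfies (a). The shock has four incoming characteristics and five conditions. To check the Lopatinski condition, let $\hat Y$ and $\hat\Delta$ be the symbols of $Y$ and $\Delta_\top$. If $\operatorname{Re}z>0$ and $V$ decays, then $\pi$ is a multiple of the decaying exponential solution of $\Box\pi=0$. Hence
\[
N\pi=-\Lambda\pi,\qquad \Lambda^2=\hat Y^2-(1-M^2)\hat\Delta,\qquad \operatorname{Re}\big(\Lambda\overline{\hat Y}\big)\ge0,
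\]
where the inequality comes from the identity for $J$ in Lemma \ref{wave}. These relations persist as $\operatorname{Re}z\to0$. Now \eqref{B} gives
\[
(\Lambda+\kappa_1\hat Y)(\Lambda+\kappa_2\hat Y)\pi(0)=0 .
\]
Since $\kappa_1,\kappa_2>0$, a vanishing factor would force $\hat Y=\Lambda=\hat\Delta=0$, hence $(z,\beta)=0$ by \eqref{lap}. So $\pi=0$. Then \eqref{bc} and \eqref{Npi} give $\hat Y\psi=\hat\Delta\psi=0$, and therefore $\psi=0$ and $V=0$.

Extend the coefficients past the opposite boundary, and solve the two half-space problems. By finite speed of propagation, the two solutions agree near $s=\frac12$ on a $\sigma$-interval of fixed length, so they can be patched. Finitely many such steps, with the usual cut-off in $\sigma$, give a smooth solution on $Q_T$.

\smallskip
6. \emph{The general case.} Approximate $\bmu$ by parameters with $k\omega\ne0$, replace $Z$ by the corresponding admissible states $\Pi Z$, and cut $F$ off near $t=0$. The solutions from Step 5 are bounded in every $H^m_\lambda$ by Step 4, so a subsequence converges to a flat solution. Finally, for a fixed flat pair $(\delta U,\psi)$, with $(F,H)$ defined by \eqref{linprob}, both sides of \eqref{tame} are continuous under this approximation of $(\bmu,Z)$. Thus \eqref{tame} and uniqueness hold in general. \qed

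\section{Proof of Theorem \ref{thm3}}

\subsection{The iteration}
Since $\lambda_m$ depends on $m$, we give the Nash--Moser argument in full.

\begin{lemma}\label{NM}
Consider a family of states $Z^{\rm a}$, with $\bmu$ and $T$ bounded, that is bounded in every $C^m(Q_T)$. Assume that $\mathcal G(Z^{\rm a})$ is bounded in every $H^m_\lambda$ and that both $Z^{\rm a}$ and $\Pi Z^{\rm a}$ satisfy \eqref{ineq} uniformly. Then there are $\lambda_*,\delta>0$ such that, if $\|\cE(\Pi Z^{\rm a})\|_{H^0_{\lambda_*}}\le\delta$, problem $\mathcal G(Z)=0$ has an admissible solution with $Z-Z^{\rm a}$ flat. These differences are bounded in every $H^m_\lambda$, and the solutions satisfy \eqref{ineq} uniformly.
\end{lemma}

\begin{proof}
For flat $u$, let $\Phi(u)=\cE(\Pi(Z^{\rm a}+u))$. Let $\mathcal R(u)g$ be the solution $(\delta U,\psi)$ of \eqref{linprob} at the state $\Pi(Z^{\rm a}+u)$, with $F=g$ and $H=0$. Enlarge $d$ as needed, put $m_1=3d(9+5d)$ and $\lambda_*=\lambda_{m_1}$, and write $\|\cdot\|_m$ for the norm of $H^m_{\lambda_*}$. There is $\delta_0>0$ such that, for $\|u\|_d\le\delta_0$ and $\|u+h\|_d\le\delta_0$,
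\begin{align}
&\|\Phi(u)\|_{H^m_\lambda}\le C\big(1+\|u\|_{H^{m+d}_\lambda}\big),\label{n1}\\
&\|\mathcal R(u)g\|_{H^m_\lambda}\le C\big(\|g\|_{H^{m+d}_\lambda}+\|u\|_{m+d}\|g\|_{H^d_\lambda}\big)\qquad(\lambda\ge\lambda_m),\label{n2}\\
&\|\Phi'(u)h\|_0\le C\|h\|_d,\qquad\|\Phi(u+h)-\Phi(u)-\Phi'(u)h\|_0\le C\|h\|_d^2,\label{n3}\\
&\|\Phi'(u)\mathcal R(u)g-g\|_0\le C\|\Phi(u)\|_d\|\mathcal R(u)g\|_0 .\label{n4}
\end{align}
Estimates \eqref{n1} and \eqref{n3} are Moser's inequalities, summed over unit intervals in $\sigma$. Estimate \eqref{n2} is \eqref{tame}, and \eqref{n4} follows from \eqref{good} and the properties of $\Pi$.

Let $S_K$ be a local extension across the boundary of $Q_T$, followed by convolution in $(\sigma,s,\theta)$ at scale $1/K$ with a compactly supported kernel having $m_1$ vanishing moments. Then
\[
\|S_Kh\|_{H^{m+i}_\lambda}\le CK^i\|h\|_{H^m_\lambda},\qquad \|h-S_Kh\|_d\le CK^{d-m_1}\|h\|_{m_1}.
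\]
By translation invariance in $\sigma$, all these constants, and those in the interpolation inequalities, are uniform in $T$. Set $u_0=0$, $K_{i+1}=K_i^{3/2}$, and
\[
g_i=\Phi(u_i),\qquad h_i=-\mathcal R(u_i)g_i,\qquad u_{i+1}=u_i+S_{K_i}h_i .
\]

\smallskip
1. We claim that, for $K_0$ large and $\delta=K_0^{-9}$,
\[
\|u_i\|_{3d}\le\delta_0/2,\qquad \|g_i\|_0\le K_i^{-9},\qquad 1+\|u_i\|_{m_1+2d}\le K_i^{5d}.
\]
Assume this up to the index $i$. By \eqref{n1}--\eqref{n2}, $\|g_i\|_{m_1+d}+\|h_i\|_{m_1}\le CK_i^{5d}$. Interpolation and \eqref{n2} give, in turn,
\[
\|g_i\|_d\le CK_i^{-8},\qquad\|h_i\|_0\le CK_i^{-8},\qquad\|h_i\|_{3d}\le CK_i^{-7}.
\]
Hence $\|u_{i+1}\|_{3d}\le C\sum_lK_l^{-7}\le\delta_0/2$ and $1+\|u_{i+1}\|_{m_1+2d}\le CK_i^{7d}\le K_{i+1}^{5d}$. By \eqref{n3}--\eqref{n4},
\[
\|g_{i+1}\|_0\le C\big(K_i^{-16}+K_i^{6d-m_1}+K_i^{-14}\big)\le K_{i+1}^{-9}.
\]
This proves the claim.

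\smallskip
2. Fix any $m$ and $\lambda\ge\max\{\lambda_*,\lambda_m\}$. Put $a_i=1+\|u_i\|_{H^{2d}_\lambda}$ and $A_i=1+\|u_i\|_{H^{m+2d}_\lambda}$. By \eqref{n1}--\eqref{n2}, $\|h_i\|_{H^0_\lambda}\le Ca_i$. Hence $a_{i+1}\le CK_i^{2d}a_i$, and so $a_i\le CK_i^{5d}$. In the same way, $\|h_i\|_{H^m_\lambda}\le Ca_iA_i$ and $A_{i+1}\le CK_i^{7d}A_i$, so $A_i\le CK_i^{15d}$. Thus
\[
\|h_i\|_{H^m_\lambda}\le C_{m,\lambda}K_i^{20d},
\]
with an exponent independent of $(m,\lambda)$. Interpolating, in both indices, with $\|h_i\|_0\le CK_i^{-8}$, we get $\|h_i\|_{H^m_\lambda}\le C_{m,\lambda}K_i^{-7}$ for all $m$ and $\lambda$. Therefore $u_i$ converges in every $H^m_\lambda$ to some $u$ with $\Phi(u)=0$, and $Z=\Pi(Z^{\rm a}+u)$ is the desired solution.
\end{proof}

\subsection{Completion of the proof}
We proceed in four steps. Note that, by \eqref{good}, $\mathcal G'(Z)$ is exactly the operator in \eqref{linprob} when $Z$ is a solution.

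\smallskip
1. \emph{Uniqueness.} Let $Z$ and $\tilde Z$ be regular flows with the same $\bmu$ and $\varphi(0,\cdot)$. By Lemma \ref{edge}, or by definition in case (C), $W=\tilde Z-Z$ is flat. Let $t_0$ be the largest number such that $W=0$ for $t\le t_0$, and suppose that $t_0<T$. On $Q_{t_1}$, with $t_1$ slightly larger than $t_0$, the expression $\mathcal G'(Z)W$ is quadratic in $W$. By \eqref{tame} and interpolation, for some fixed $d'$ and $\lambda$,
\[
\|W\|_{H^0_\lambda}\le C\|W\|^2_{H^{d'}_\lambda}\le C\|W\|_{H^0_\lambda}\|W\|_{H^{2d'}_\lambda},
\]
with $C$ independent of $t_1$. The last factor tends to $0$ as $t_1\downarrow t_0$. Hence $W=0$ on some $Q_{t_1}$, a contradiction. This proves (ii).

\smallskip
2. \emph{Short lengths.} Take $Z^{\rm a}=Z^{\rm e}(\bmu_0)$ on $Q_T$. For small $T$, \eqref{ineq} holds uniformly, and $\|\cE(\Pi Z^{\rm a})\|_{H^0_{\lambda_*}}\to0$ as $T\to0$. Lemma \ref{NM} gives (iii).

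\smallskip
3. \emph{Nearby parameters.} Given a regular flow $Z^0$ with parameter $\bmu_0$, take
\[
Z^{\rm a}(\bmu)=Z^0+Z^{\rm e}(\bmu)-Z^{\rm e}(\bmu_0).
\]
Since $Z^0-Z^{\rm e}(\bmu_0)$ is flat, $\mathcal G(Z^{\rm a}(\bmu))$ is flat. It is smooth in $\bmu$ and vanishes at $\bmu_0$. Lemma \ref{NM} gives regular flows $Z(\bmu)=Z^{\rm a}(\bmu)+W(\bmu)$ for $\bmu$ near $\bmu_0$, with $W(\bmu)$ bounded in every $H^m_\lambda$. By Step 1, $Z(\bmu_0)=Z^0$.

\smallskip
4. \emph{Smooth dependence.} Bounded sets of flat functions are relatively compact. With Step 1, this shows that $W(\bmu)$ is continuous in every $H^m_\lambda$. Let $\Psi(\bmu,W)=\mathcal G(Z^{\rm a}(\bmu)+W)$, and let $\tilde W=W(\bmu')-W(\bmu)$. Taylor's formula and \eqref{tame} give, for $\lambda\ge\lambda_m$,
\[
\|\tilde W\|_{H^m_\lambda}\le C|\bmu'-\bmu|+C\|\tilde W\|_{H^m_\lambda}\|\tilde W\|_{H^{m+2d'}_\lambda}.
\]
The last term is absorbed as $\bmu'\to\bmu$, so $\tilde W=O(|\bmu'-\bmu|)$ in every norm. Taylor's formula then shows that $W$ is differentiable, with
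\[
\mathcal G'(Z(\bmu))\,\partial_{\bmu}W=-(\partial_{\bmu}\Psi)(\bmu,W(\bmu)).
\]
If $W$ is $C^i$ in $\bmu$, so are the coefficients and the right side of this linear problem. By \eqref{tame} applied to difference quotients, so is its solution $\partial_{\bmu}W$. Hence $W$ is $C^\infty$, which proves (i). \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Convergence rates}
Let $\tau=0$. At the edge, the slip condition is $w(j)=b$, where $b$ is the normal speed of the piston. Since $w$ increases from $0$ to $\infty$ on $(|k|,\infty)$, there is a root $j>|k|$ if and only if $b>0$. It is unique, and it satisfies \eqref{ineq}. Thus the regular flow of the piston problem is unique, by Theorem \ref{thm3}(ii). Parts (iii) and (i) of that theorem, with the compactness of $I$, prove Theorem \ref{thm1}(ii).

Under the hypothesis of Theorem \ref{thm1}, apply Theorem \ref{thm3}(i) at each point $(0,k)$ with $k\in I$. For small $\tau$, the local families have the same edge values on their overlaps, by Lemmas \ref{edge}--\ref{cone}, and hence they agree. We obtain one smooth family on a neighborhood of $\{0\}\times I$.

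The problem is invariant under $(\tau,v_1)\mapsto(-\tau,-v_1)$ for bodies, and under $(\tau,v_1,v_3)\mapsto(-\tau,-v_1,-v_3)$ for wings. It involves $k$ only through $k^2$. By uniqueness, $(p,\rho,v_\perp,\varphi)$ is even in $\tau$, and it is even in $k$ near $k=0$. For $\tau\ne0$, \eqref{euler} and \eqref{RH} imply the Bernoulli law
\[
u=-\frac12|v|^2-\frac{c^2-k^2}{\gamma-1}.
\]
So $u$ is smooth and even as well. Taylor's formula now gives \eqref{rate} and Theorem \ref{thm1}(i).

The estimate in Theorem \ref{thm2} follows in the same way from Theorem \ref{thm3}(i) at $\bmu_0=(1,0)$, with $\tau$ fixed. Its last assertion is Theorem \ref{thm3}(iii).

\subsection{Optimality}
It suffices to examine the edge. For the bodies in Theorem \ref{thm1}(iii), put
\[
\ell=1,\quad b=f_t\quad\text{for wings},\qquad
\ell=\sqrt{1+R_\theta^2/R^2},\quad b=R_t/\ell\quad\text{for ducts},
\]
and let $\Sigma=b+\varphi(0,\theta)/\ell$ be the slope of the shock. Conditions \eqref{RH}--\eqref{slip} become
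\[
j=\frac{\Sigma}{\sqrt{1+\tau^2\Sigma^2}},\qquad w(j)=\frac{b\sqrt{1+\tau^2\Sigma^2}}{1+\tau^2b\Sigma}.
\]
At $\tau=0$, the first relation gives
\[
\frac{\partial\Sigma}{\partial(\tau^2)}-\frac{\partial j}{\partial(\tau^2)}=\frac{j^3}{2}>0 .
\]
Since $p'(j)>0$, the $\tau^2$-coefficients of the edge pressure and of $\varphi(0,\theta)$ cannot both vanish. This proves Theorem \ref{thm1}(iii).

For Theorem \ref{thm2}, the slip condition at the edge is $\partial_xn-w\,\nu\cdot\nabla_\tau n=0$. By \eqref{b}, $\nu\cdot\nabla_\tau n\ne0$, and $\partial w/\partial(k^2)=-2/((\gamma+1)j)\ne0$. Hence $\partial\varphi(0,\theta)/\partial(k^2)\ne0$, and the rate $M_\infty^{-2}$ is attained. \qed

\appendix
\section{Conical Flows}

We prove Lemma \ref{cone}. The existence of these flows is classical \cite{Sedov}; what we need in addition is their nondegeneracy. For an axisymmetric flow depending only on $\varrho=r/x$, the entropy is constant and there is no swirl. With radial velocity $v_r$ and $m=\varrho(1+\tau v_1)-v_r$, system \eqref{euler} becomes
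\begin{equation}\label{ode}
\frac{dv_r}{d\varrho}=-\frac{v_r/\varrho}{1+\tau^2\varrho^2-m^2/c^2},\qquad
\frac{dp}{d\varrho}=\rho m\frac{dv_r}{d\varrho},\qquad \frac{dv_1}{d\varrho}=-\tau\varrho\frac{dv_r}{d\varrho}.
\end{equation}
We integrate inward from the shock, and the wall is reached where $m=0$.

Let $\tau=0$, so that the shock is at $\varrho=j$. Put $\mathsf v=v_r/\varrho$, $\mathsf c=c/\varrho$, and $\Delta=\mathsf c^2-(1-\mathsf v)^2$. Then
\[
\frac{d\ln\varrho}{d\mathsf v}=-\frac{\Delta}{\mathsf v(\mathsf c^2+\Delta)},\qquad
\frac{d\mathsf c^2}{d\mathsf v}=\frac{\mathsf c^2\big(2\Delta+(\gamma-1)\mathsf v(1-\mathsf v)\big)}{\mathsf v(\mathsf c^2+\Delta)} .
\]
By \eqref{ids}, the trajectory starts at
\[
\mathsf v_0=\frac{2(1-\varepsilon)}{\gamma+1},\qquad
\mathsf c_0^2=(1-\mathsf v_0)\Big(1+\frac{\gamma-1}2\mathsf v_0\Big),\qquad
\Delta_0=\frac{\gamma+1}{2}\mathsf v_0(1-\mathsf v_0)>0 .
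\]
Both $\mathsf c$ and $\Delta$ increase, and the trajectory reaches $\mathsf v=1$ at $\varrho=b(j)$, where
\[
\ln\frac{j}{b(j)}=\Theta(\mathsf v_0):=\int_{\mathsf v_0}^1\frac{\Delta\,d\mathsf v}{\mathsf v(\mathsf c^2+\Delta)} .
\]
At the starting point, the slope of the trajectory exceeds that of the starting curve:
\[
\frac{d\mathsf c^2}{d\mathsf v}=\frac{2\gamma\mathsf c_0^2}{1+\gamma\mathsf v_0}\ge\gamma(1-\mathsf v_0)>\frac{\gamma-3}2-(\gamma-1)\mathsf v_0=\frac{d\mathsf c_0^2}{d\mathsf v_0}.
\]
Hence $\partial\mathsf c/\partial\mathsf v_0<0$ at fixed $\mathsf v$. The integrand of $\Theta$ increases with $\mathsf c$, so $\Theta'<0$. Since $\mathsf v_0$ is nondecreasing in $j$, we obtain $b'(j)>0$.

Clearly, $b(j)\to\infty$ as $j\to\infty$. We also have $b(j)\to0$ as $j\to|k|$. This is immediate for $k=0$. For $k\ne0$, we have $\mathsf v_0\to0$. As long as $\Delta\le\mathsf c^2/2$, we have $\Delta\le1$ and $d\ln\Delta/d\ln\mathsf v\ge4/3$, so this regime ends before $\mathsf v=C\mathsf v_0^{1/4}$. From then on, $\Delta\ge\mathsf c^2/2$ and the integrand is at least $1/(3\mathsf v)$. Thus $\Theta\to\infty$.

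Therefore each $b>0$ corresponds to exactly one $j>|k|$. System \eqref{ode} is regular up to and across the wall, where $dm/d\varrho>0$. Since $b'(j)>0$, the implicit function theorem solves $m(b)=0$ for the shock position, smoothly in $\bmu$ near $(0,k_0)$. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, {\it Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{Alinhac} S.~Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, {\it Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem{BT} A.~Blokhin and Y.~Trakhinin, Stability of strong discontinuities in fluids and MHD, in {\it Handbook of Mathematical Fluid Dynamics}, Vol.~I, North-Holland, 2002, 545--652.

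\bibitem{CKXZ1} G.-Q.~Chen, J.~Kuang, W.~Xiang, and Y.~Zhang, Hypersonic similarity for steady compressible full Euler flows over two-dimensional Lipschitz wedges, arXiv:2304.12925, 2023.

\bibitem{CKXZ2} G.-Q.~Chen, J.~Kuang, W.~Xiang, and Y.~Zhang, Convergence rate of the hypersonic similarity for two-dimensional steady potential flows with large data, arXiv:2405.04720, 2024.

\bibitem{Chen92} S.~Chen, Existence of local solution to supersonic flow past a three-dimensional wing, {\it Adv. in Appl. Math.} 13 (1992), 273--304.

\bibitem{Chen01} S.~Chen, Existence of stationary supersonic flows past a pointed body, {\it Arch. Ration. Mech. Anal.} 156 (2001), 141--181.

\bibitem{Coulombel} J.-F.~Coulombel, Weakly stable multidimensional shocks, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 401--443.

\bibitem{Gues} O.~Gu\`es, Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique, {\it Comm. Partial Differential Equations} 15 (1990), 595--645.

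\bibitem{HJ} T.~Ha-Duong and P.~Joly, On the stability analysis of boundary conditions for the wave equation by energy methods I, {\it Math. Comp.} 62 (1994), 539--563.

\bibitem{Hayes} W.~D.~Hayes, On hypersonic similitude, {\it Quart. Appl. Math.} 5 (1947), 105--106.

\bibitem{HP} W.~D.~Hayes and R.~F.~Probstein, {\it Hypersonic Flow Theory, Vol.~I: Inviscid Flows}, 2nd ed., Academic Press, 1966.

\bibitem{KLY} S.~Kang, B.~Long, and H.~Yuan, Hypersonic similarity law for steady compressible Euler flows past slender bodies within the framework of Radon measure solutions, arXiv:2508.16909, 2025.

\bibitem{KXZ1} J.~Kuang, W.~Xiang, and Y.~Zhang, Hypersonic similarity for the two dimensional steady potential flow with large data, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 1379--1423.

\bibitem{KXZ2} J.~Kuang, W.~Xiang, and Y.~Zhang, Convergence rate of hypersonic similarity for steady potential flows over two-dimensional Lipschitz wedge, {\it Calc. Var.} 62 (2023), art.~106.

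\bibitem{Li} D.~Li, Analysis on linear stability of oblique shock waves in steady supersonic flow, {\it J. Differential Equations} 207 (2004), 195--225.

\bibitem{Majda1} A.~Majda, The stability of multidimensional shock fronts, {\it Mem. Amer. Math. Soc.} 41 (1983), no.~275.

\bibitem{Majda2} A.~Majda, The existence of multidimensional shock fronts, {\it Mem. Amer. Math. Soc.} 43 (1983), no.~281.

\bibitem{Metivier} G.~M\'etivier, Stability of multidimensional shocks, in {\it Advances in the Theory of Shock Waves}, Birkh\"auser, 2001, 25--103.

\bibitem{Osw} K.~Oswatitsch, \"Ahnlichkeitsgesetze f\"ur Hyperschallstr\"omung, {\it Z. Angew. Math. Phys.} 2 (1951), 249--264.

\bibitem{Rauch} J.~Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, {\it Trans. Amer. Math. Soc.} 291 (1985), 167--187.

\bibitem{SR} X.~Saint Raymond, A simple Nash--Moser implicit function theorem, {\it Enseign. Math.} 35 (1989), 217--226.

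\bibitem{Sedov} L.~I.~Sedov, {\it Similarity and Dimensional Methods in Mechanics}, Academic Press, 1959.

\bibitem{Tsien} H.-S.~Tsien, Similarity laws of hypersonic flows, {\it J. Math. Phys.} 25 (1946), 247--251.

\bibitem{VD} M.~Van Dyke, A study of hypersonic small-disturbance theory, NACA Report 1194, 1954.

\end{thebibliography}
\end{document}
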